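\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\allowdisplaybreaks

\newcommand{\bG}{\mathbf{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mUl}{\mathcal{U}^{\mathrm{lin}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textsc{When Can Markets Be Made to Work? Multiplex Networks and Private Information}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which multiplex networks of consumption externalities allow an efficient allocation when preferences and links are private information. The answer depends on one statistic, a Herfindahl index $H$ of the missing markets for externalities. If $H$ is small, a pilot market run on a random sample of a large population yields prices and Pigouvian taxes under which the whole economy is nearly efficient and the average gain from misreporting is nearly zero. The mechanism needs neither a prior nor knowledge of who is linked to whom. It allows income effects, strong spillovers, sparse networks and hubs. If $H$ is not small, no mechanism with bounded transfers has both properties, even with lotteries and a known network. When $H$ is small, the network is known and spillovers aggregate linearly, rare audits make every Bayes--Nash equilibrium nearly efficient, under every prior.
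\end{abstract}

\section{Introduction}

A household gains from its neighbors' gardens, loses from its colleagues' cars, and is protected by the vaccinations of the people it meets. Each good carries its own network of spillovers. \citet{LZZ} show that interior competitive equilibria of such an economy are efficient exactly when consumers' centralities are proportional across goods. When they are not, personalized Lindahl prices restore efficiency. This remedy faces the objection that \citet{Arrow} raised against his own markets for externalities. Each personalized market has a single buyer, whose price is her own reported valuation, so she has no reason to take it as given. A planner who wants to compute the prices instead must learn who cares about whom, and how much, from the consumers themselves.

Our main contribution is to characterize the networks on which this difficulty can be overcome. Without externalities, a large population makes efficiency and incentives approximately compatible. With network externalities, size is not enough. What matters is the concentration of the audience for each person's consumption. We measure it by an index $H$ that multiplies the weight of each link by the receiver's share of the emitter's audience. Large economies admit a mechanism that is asymptotically efficient and asymptotically truthful \emph{if and only if} $H\to0$. The necessity statement covers every mechanism with bounded transfers, whether or not it uses prices.

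Specifically, we consider an exchange economy with one private good and any fixed number of network goods. Each consumer has smooth convex preferences over her own bundle and her exposure to the consumption of others. Preferences differ across consumers and may exhibit income effects. Spillovers may have either sign and need not be small, so equilibria may be multiple and may involve corner solutions.

We first construct a \emph{pilot market}. A small random sample of consumers, together with those whom a survey identifies as prominent, forms a scale model of the economy. We compute a Pigouvian equilibrium of this model and offer everyone else the budget sets that it implies. Consumers outside the sample cannot affect their prices. The difficulty is that the pilot sets a separate tax for every consumer, and so fits more numbers than it has members. Proposition~\ref{prop.sample} shows that every equilibrium of the pilot nevertheless extends to an approximate equilibrium of the whole economy when $H$ is small.

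Theorem~\ref{thm.main} contains the two resulting bounds. In an economy with $n$ consumers, the pilot market keeps the per capita efficiency loss and the average gain from misreporting below a constant times $(H+1/n)^{1/8}$. Conversely, for every network and every mechanism, one of these two quantities is at least a constant times $H^{45}$, less $1/n$, at some preference profile. The lower bound holds even if the network is known and spillovers enter through linear effective consumption, as in \citet{LZZ}.

Small gains from lying do not by themselves induce honesty. A consumer with little influence also loses little by exaggerating, and widespread exaggeration would destroy efficiency. Theorem~\ref{thm.audit} addresses this problem when the network is known and spillovers aggregate linearly. In that case a consumer's own choices reveal how much she values the consumption of others. Rare audits exploit this fact and make every Bayes--Nash equilibrium nearly efficient, whatever the prior.

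\paragraph*{Related literature}
We build on the multiplex economy of \citet{LZZ} and the networked exchange economy of \citet{GG}. Both take preferences and links as known. \citet{Hurwicz} shows that efficiency, participation and truthful revelation conflict in finite exchange economies. \citet{RP}, \citet{Hammond} and \citet{AB} show in different senses that the conflict disappears in large markets, while \citet{Roberts} shows that Lindahl pricing remains manipulable. Our result locates the boundary between economies that can and cannot be run efficiently in the structure of the network. \citet{GL77} obtain efficient Nash equilibria with public goods, a solution concept suited to consumers who know one another's messages. \citet{Makihara} also relates networks to the existence of efficient mechanisms, in a model where links determine what agents observe about each other.

Separating those who set prices from those who face them is an old idea. It appears in \citet{GL79} for a public project with quasi-linear utility, and in \citet{CH} and \citet{Kovalenkov} for exchange without externalities. \citet{BBHM} analyze sampling mechanisms by uniform convergence, as we do. The closest positive results are the approximately truthful mediators of \citet{KPRU} and \citet{CKRW}. They select an equilibrium of a large game, which need not be Pareto efficient. The error bound of \citet{CKRW} grows with the dimension of the aggregator, and in a network that dimension is proportional to $n$. For bounded column sums, $H\to0$ is the mean-field condition that \citet{BM} use in statistical physics. Our audits follow the idea, due to \citet{AM} and \citet{NST}, of rewarding honesty with a small-probability lottery.

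With quasi-linear utility, the payments of \citet{Groves} make honesty dominant, and the remaining obstacle is budget balance. \citet{MMP} and \citet{Baisa} prove impossibility results for exactly strategy-proof mechanisms once income effects are allowed. Our lower bound also rests on income effects. It applies to approximate incentives and to lotteries, and it holds inside any network, although the rest of the economy can absorb budget imbalances.

\section{Motivating examples}\label{sec.examples}

Suppose that there is one network good, of which everyone owns $1/2$. Consumer $i$ has utility $y_i+f(x_i)+\chi_i z_i$. Here $y_i$ is her net receipt of the private good, $f(x)=2x-x^2/2$, $z_i$ is her exposure to others' consumption, and $\chi_i\in[0,1/2]$ is known only to her.

\paragraph*{Example I (two groups)}
Half of the consumers are emitters and have no exposure. The exposure of each remaining consumer, a receiver, is the average consumption of the emitters. The competitive equilibrium involves no trade. If $\bar\chi$ is the receivers' average taste, efficiency requires each emitter to consume $(1+\bar\chi)/2$, and the market loses $\bar\chi^2/8$ per capita. A Lindahl equilibrium charges receiver $i$ the amount $\chi_iz_i$. By reporting zero she saves at least $\chi_i/2$ and changes her exposure by only $O(1/n)$. Yet the problem is easily solved. One can estimate $\bar\chi$ from a small sample and pay it to emitters as a unit subsidy, financed by a uniform levy.

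\paragraph*{Example II (couples)}
Now each receiver is exposed to a single emitter, her partner. The right subsidy for an emitter can be learned from one person only, and a small sample misses almost all of these people. Groves payments within each couple elicit $\chi_i$ here. We will see that no mechanism does the job once consumers may have income effects.

\paragraph*{Example III (star)}
Finally, let everyone be exposed to one central consumer, with weight one. Links are as heavy as in Example II, and centralities are very unequal. However, the center has a large audience, and a sample reveals how much that audience cares.

\medskip
The obstacle is therefore a link that is both important to its receiver and a large part of its emitter's audience. We now show that, on any multiplex network, such links are the only obstacle.

\section{Model and equilibrium analysis}

\subsection{The model}

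The set of consumers is $\mN=\{1,\dots,n\}$. There is one private good and a set $\mS=\{1,\dots,m\}$ of network goods. Consumer $i$ consumes $x_i\in X:=[0,1]^m$, and $y_i\in\R$ is her net receipt of the private good. Her endowment $\omega_i\in X$ is publicly known. A bar denotes a population average. We fix a constant $K\ge20$ and assume that $1/K\le\bar\omega^s\le1-1/K$ for all $s$. An allocation is \emph{attainable} if $\bar y\le0$ and $\bar x\le\bar\omega$.

Each good $s$ has a nonnegative adjacency matrix $\bG^s$ with zero diagonal and row sums $d_i^s:=\sum_jg^s_{ij}\le1$. Column sums are unrestricted. Consumer $i$'s \emph{exposure} is
\[
z_i^s=\sum_{j}g^s_{ij}x^s_j,\qquad s\in\mS .
\]
We write $z=\bG x$, and $\bG^\intercal$ acts layer by layer in the same way. Her von Neumann--Morgenstern utility is $u_i(y_i,x_i,z_i)$. It is convenient to describe a utility function $u$ on $\R\times X\times X$ by its \emph{compensation function} $c(x,z;v)$, the amount of the private good that yields utility $v$.

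\begin{assumption}\label{ass}
Each utility function belongs to the class $\mU$ defined by the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $(v'-v)/K\le c(x,z;v')-c(x,z;v)\le K(v'-v)$ whenever $v'>v$.
\item $c$ is convex in $(x,z)$, and $c-|x|^2/(2K)$ is convex in $x$.
\item $c$ is differentiable in $(x,z)$. Its partial derivatives in $(x,z)$ are bounded by $K$ in absolute value and are $K$-Lipschitz in $(x,z,v)$.
\end{enumerate}
\end{assumption}

The \emph{marginal valuations} of own consumption and of exposure at $(y,x,z)$ are
\[
a:=-\nabla_xc(x,z;v),\qquad w:=-\nabla_zc(x,z;v),\qquad\text{where }v=u(y,x,z).
\]
The subclass $\mUl\subset\mU$ of \emph{linear aggregation} consists of the utilities for which $w^s\equiv\phi^sa^s$ for some $\phi\in[-K,K]^m$. Such a consumer cares only about $y$ and her effective consumptions $x^s+\phi^sz^s$. A consumer's \emph{type} consists of her utility function and her rows $(g^s_{ij})_{j,s}$.

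\paragraph*{Modeling discussion}
The bound on row sums is a normalization of exposure, since the strength and sign of spillovers are carried by preferences. The constant $K$ may be large. We impose no condition that would make best responses a contraction. The substantive restrictions are the presence of a private good, bounded consumption of network goods, and uniform smoothness. Suppose that one good is private and that effective consumption stays away from zero. Then the Cobb--Douglas utilities of \citet{LZZ}, with individual weights and intensities, agree with members of $\mUl$ on any compact range of utility levels, for a suitable $K$.

Throughout, $C$ denotes a positive constant that may change from line to line. It depends only on $K$, $m$ and the transfer bound $B$ introduced in Section~\ref{sec.welfare}. The same holds for the constants in $O(\cdot)$.

\subsection{The pilot market}

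Fix a sampling rate $\rho\in(0,1/2]$. Consumers report their types, and the mechanism proceeds in four steps.

\emph{Step 1 (sampling).} Each consumer joins a survey $J_0$ independently with probability $\rho$. Consumer $j$ is \emph{prominent} if $\sum_s\sum_{i\in J_0}g^s_{ij}\ge1$. A prominent consumer has weight $\xi_j=1$. Using a second, independent set of coins, every other consumer has weight $\xi_j=1/\rho$ with probability $\rho$, and $\xi_j=0$ otherwise. The \emph{pilot} is $J=\{j:\xi_j>0\}$. Members of $J_0\cup J$ are \emph{insiders}, and the rest are \emph{outsiders}. At most $m|J_0|$ consumers are prominent, so the expected fraction of insiders is at most $(m+2)\rho$.

\emph{Step 2 (pilot equilibrium).} Given $(x_j,w_j)_{j\in J}$, commodity prices $p\in[0,2K^2]^m$ and a common lump sum $r\in[-2Km,2Km]$, define for every $i\in\mN$
\[
\hat z_i^s=\sum_{j\in J}g^s_{ij}\xi_jx_j^s,\qquad \hat t_i^s=\sum_{j\in J}g^s_{ji}\xi_jw_j^s .
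\]
These estimate $i$'s exposure and her Pigouvian subsidy, which is a tax when negative. Her \emph{forecast} $z_i^f$ is $\hat z_i$ truncated coordinatewise to $[0,1]$. Her price vector $\pi_i$ is $p-\hat t_i$ truncated coordinatewise to $[-2K,2K]$. Her \emph{plan} $(y_i,x_i)$ maximizes $u_i(y,x,z_i^f)$ on the budget line
\begin{equation}\label{eq.budget}
y+\pi_i\cdot(x-\omega_i)=r,\qquad x\in X .
\end{equation}

\begin{definition}
A \emph{pilot equilibrium} is a tuple $((x_j,w_j)_{j\in J},p,r)$ such that:
\begin{enumerate}[label=(\roman*)]
\item for each $j\in J$, $x_j$ is $j$'s planned consumption and $w_j$ is her marginal valuation of exposure at her plan and forecast;
\item $p$ maximizes $p\cdot\sum_j\xi_j(x_j-\omega_j)$ over $[0,2K^2]^m$, and $\sum_j\xi_jy_j=0$.
\end{enumerate}
\end{definition}
The mechanism selects a pilot equilibrium by any rule that uses only the weights $\xi$ and the reports of the pilot.

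\emph{Step 3 (extension).} Every consumer is assigned her plan. We write $a_i,w_i$ for her reported marginal valuations at $(y_i,x_i,z_i^f)$.

\emph{Step 4 (settlement).} Each $x_i^s$ is multiplied by $\min\{1,\bar\omega^s/\bar x^s\}$, and $\bar y$ is subtracted from each $y_i$. The resulting allocation is attainable.

\begin{lemma}[Demand and existence]\label{lem.demand}
\begin{enumerate}[label=(\roman*)]
\item A consumer's plan is unique and satisfies $|y_i|\le4Km$. The plan and the valuations $(a_i,w_i)$ are $C$-Lipschitz in $(z_i^f,\pi_i,r)$. Moreover,
\begin{equation}\label{eq.foc}
(a_i+\hat t_i-p)\cdot(x'-x_i)\le0\qquad\text{for all }x'\in X .
\end{equation}
A bundle on \eqref{eq.budget} at distance $e$ from the plan gives utility lower by at least $e^2/C$.
\item A pilot equilibrium exists.
\end{enumerate}
\end{lemma}

\subsection{Accuracy of the pilot}

Let $A_j:=1+\sum_s\sum_ig^s_{ij}$ be the size of $j$'s \emph{audience}, counting $j$ herself. Define the \emph{concentration index}
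\begin{equation}\label{eq.H}
H:=\frac1n\sum_{s\in\mS}\sum_{i,j\in\mN}\frac{(g^s_{ij})^2}{A_j}
=\frac1n\sum_{j}A_j\sum_{s,i}\Big(\frac{g^s_{ij}}{A_j}\Big)^2 .
\end{equation}
The inner sum on the right is a Herfindahl index of the buyers in the missing markets for $j$'s externalities. Note that $H\le m$ and $\sum_jA_j\le(m+1)n$. In Examples I, II and III, $H$ equals $1/(2n)$, $1/4$ and $(n-1)/n^2$. If no weight exceeds $1/d$, then $H\le m/d$, however large $n$ is.

We collect the errors made in extrapolating from the pilot to the plans of the whole population:
\[
\Delta:=\frac1n\Big(|\hat z-\bG x|_1+|\hat t-\bG^\intercal w|_1+\Big|\sum_j(\xi_j-1)\,(x_j-\omega_j,\;y_j,\;1)\Big|_1\Big).
\]

\begin{proposition}[Every pilot equilibrium extends]\label{prop.sample}
For every profile of reports and every selection of a pilot equilibrium,
\[
\E\Delta\le C\rho^{-3}\sqrt{H+1/n},
\]
where $H$ is the index of the reported network. Moreover, for every draw,
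\begin{equation}\label{eq.balance}
\bar x^s-\bar\omega^s\le C\Delta\ \ (s\in\mS),\qquad p\cdot(\bar\omega-\bar x)\le C\Delta,\qquad|\bar y|\le\Delta .
\end{equation}
\end{proposition}

A law of large numbers is not enough here, because the plans being averaged depend on the sample through a fixed point that may be unstable. However, plans depend on the pilot only through $p$, $r$ and vectors in the images of $\bG$ and $\bG^\intercal$. When $H$ is small, these images are too thin to fit the sampling noise. The proof bounds the error uniformly over them, so it needs no information about which equilibrium is selected.

\section{Welfare properties under private information}\label{sec.welfare}

\subsection{Efficiency and incentive measures}

The \emph{efficiency loss} of an attainable allocation is the amount of the private good, per capita, that could be removed without hurting anyone:
\[
L:=\max\Big\{-\frac1n\sum_ic_i\big(x_i',(\bG x')_i;\,u_i(y_i,x_i,z_i)\big)\;:\;x'\in X^n,\ \bar x'\le\bar\omega\Big\}.
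\]
It is ordinal and nonnegative, and it vanishes exactly at Pareto-efficient allocations. If the average endowment of the private good is $\bar e>0$, the coefficient of resource utilization of \citet{Debreu}, which \citet{LZZ} use, is at least $1-L/\bar e$.

Fix any $B\ge10K^3m$. A \emph{mechanism} maps reports to lotteries over attainable allocations with $|y_i|\le B$ for all $i$. Consumption of the private good is thus nonnegative if everyone owns $B$ units. At a given profile, let $\Gamma_i\ge0$ be the supremum of the gains in expected utility that $i$ can obtain by misreporting when the others are truthful.

\begin{definition}
A mechanism \emph{works up to $\varepsilon$} on a set of type profiles if, at every profile in the set,
\[
\E L\le\varepsilon\qquad\text{and}\qquad\frac1n\sum_i\Gamma_i\le\varepsilon .
\]
\end{definition}
In particular, at every profile, all but a fraction $\sqrt\varepsilon$ of consumers can gain at most $\sqrt\varepsilon$, even if they know everyone else's type.

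\subsection{Multiplex network conditions for efficiency}

\begin{theorem}[When markets can be made to work]\label{thm.main}
\begin{enumerate}[label=(\roman*)]
\item Let $\delta\in(0,1]$. The pilot market with $\rho=\delta^{1/8}/2$ works up to $C\delta^{1/8}$ on the set of all profiles with utilities in $\mU$ and $H+1/n\le\delta$. Consumers may misreport both utilities and links, and the bound holds even if they can do so after seeing the random draws.
\item Fix any network and endowments, both known to the designer. If a mechanism works up to $\varepsilon$ on the set of all profiles with utilities in $\mUl$, then
\[
\varepsilon+1/n\ge H^{45}/C .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Characterization]\label{cor}
For any sequence of multiplex networks and endowments with $n\to\infty$, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $H\to0$.
\item There are mechanisms that work up to $o(1)$ when utilities in $\mU$ and links are both private information.
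\item There are mechanisms that work up to $o(1)$ when the network is known and utilities in $\mUl$ are private information.
\end{enumerate}
\end{corollary}

Indeed, Theorem~\ref{thm.main}(i) shows that (i) implies (ii). Supplying the true links to the mechanism shows that (ii) implies (iii). Theorem~\ref{thm.main}(ii) shows that (iii) implies (i). Thus knowing the network, or knowing that spillovers aggregate linearly, does not enlarge the set of networks on which efficiency is attainable.

The condition is very different from the centrality parallel condition of \citet{LZZ}, which concerns uncorrected markets with common spillover intensities and interior allocations. Identical regular layers satisfy their condition. With equal weights and bounded degree they violate ours. Stars satisfy ours, as do equal-weight networks whose minimum degree grows, however slowly.

The intuition for the upper bound is that outsiders are price takers, and their prices are nearly the Pigouvian prices of the full economy. The following lemma converts this into a bound on the loss. We state it for arbitrary reports, for use in Section~\ref{sec.policy}.

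\begin{lemma}[Loss of the pilot market]\label{lem.loss}
Suppose that links are reported truthfully. Let $a_i^*,w_i^*$ be $i$'s true marginal valuations at $(y_i,x_i,z_i^f)$, and let $e_i:=|a_i^*-a_i|_1+\sum_sd_i^s|w_i^{*s}-w_i^s|$. Then the settled allocation satisfies $L\le C(\Delta+\bar e\,)$, where $\bar e$ here denotes the average of the $e_i$.
\end{lemma}

For the lower bound, a network with a large $H$ contains many disjoint pairs that behave like the couples of Example II. Efficiency and incentives force the emitter in such a pair to face Groves payments. A change in the receiver's report then shifts the level of these payments as well as their slope. If the emitter has an income effect, the shift in level can move her consumption in the direction opposite to the one the receiver asked for. The receiver then prefers to lie. The proof uses only monotone preferences. All are quasi-linear except those of some emitters, for whom the network good is normal, with an income effect of order $H^2$.

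\begin{remark}[Some consumers must lose]
\citet{LZZ} observe that Lindahl pricing may leave some consumers worse off than the competitive equilibrium. With private information this cannot be avoided, even when $H\to0$. The argument is that of \citet{Roberts} and \citet{MP}. In Example I, draw the $\chi_i$ independently and uniformly from $\{0,1/2\}$. Suppose that a mechanism works up to $o(1)$ and guarantees everyone her competitive utility up to $o(1)$. By efficiency, $z_i$ tends to $5/8$ in probability whatever $i$ reports. Emitters, and receivers with $\chi_i=0$, obtain $\E[y_i+f(x_i)]\ge f(1/2)-o(1)$ by the guarantee. The other receivers obtain as much on average, since they can report zero. But efficiency implies that the population average of $\E[y_i+f(x_i)]$ tends to $f(1/2)-1/128$, a contradiction.
\end{remark}

\section{Policy interventions: audits}\label{sec.policy}

We now allow all consumers to behave strategically at once. Suppose that the network is known and that utilities lie in $\mUl$, so tastes and spillover intensities are private. Let $Y:=[-5K^3m,5K^3m]$ and $\tau\in(0,1/2]$. Members of $\mUl$ are uniformly Lipschitz. Hence there is a finite set $\mathcal M\subset\mUl$ such that every $u\in\mUl$ is within $\tau^4$ of some member of $\mathcal M$ on $Y\times X\times X$, up to an additive constant.

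In the \emph{audited pilot market}, each consumer reports an element of $\mathcal M$. With probability $1-\tau^2$ the pilot market is run as before. With probability $\tau^2$, one of three equally likely backgrounds is drawn:
\begin{enumerate}[label=(\arabic*)]
\item everyone is assigned $(0,\mathbf 0)$, and $i$'s reference exposure is $\mathbf 0$;
\item everyone is assigned $(0,\mathbf 1/(4K))$, and $i$'s reference exposure is $d_i/(4K)$;
\item everyone is assigned her plan, and $i$'s reference exposure is $z_i^f$.
\end{enumerate}
Each consumer is then \emph{tested} independently with probability $\tau$. For a tested consumer, two bundles are drawn independently and uniformly from $Y\times X$. She is assigned instead the one that her report ranks higher at her reference exposure. Settlement follows as in Step 4.

Let $R(u,\hat u;z)$ be the expected utility that a consumer with utility $u$ forgoes when the choice between the two bundles is made according to $\hat u$ at exposure $z$.

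\begin{lemma}[Choices reveal externalities]\label{lem.ident}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that $u,\hat u\in\mUl$ and $d,z\in X$ satisfy
\[
R(u,\hat u;\mathbf 0)+R\big(u,\hat u;d/(4K)\big)+R(u,\hat u;z)\le\eta .
\]
Then their marginal valuations at $(y,x,z)$ satisfy $|a-\hat a|_1+\sum_sd^s|w^s-\hat w^s|\le\varepsilon$ for all $|y|\le4Km$ and $x\in X$.
\end{lemma}

\begin{theorem}[All equilibria are nearly efficient]\label{thm.audit}
For every $\varepsilon>0$ there are $\delta,\rho,\tau>0$ and a finite message set $\mathcal M$, depending only on $\varepsilon$, $K$ and $m$, such that the following holds whenever $H+1/n\le\delta$. For every common prior over utilities in $\mUl$ and private signals, with each consumer knowing her own utility, every Bayes--Nash equilibrium of the audited pilot market has $\E L\le\varepsilon$.
\end{theorem}

Types may be arbitrarily correlated, and complete information is included. Since $\mathcal M$ is finite, an equilibrium in mixed strategies exists whenever the prior has finite support. The intuition is that a test is rare, but being an insider is much rarer for most consumers. A substantial misreport therefore costs more in the test than it can earn through prices.

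\section{Conclusion}

Under private information, whether network externalities can be corrected in a large economy depends on the concentration of the missing markets. When concentration vanishes, a sample of consumers can set nearly correct prices for everyone else. When it does not, no mechanism with bounded transfers is both nearly efficient and nearly truthful.

The threshold is exact, but the exponents in Theorem~\ref{thm.main} are far apart, and we do not know the optimal rate. The incentive guarantee in that theorem concerns the average consumer, not each consumer. Its lower bound does not exclude Bayesian mechanisms tailored to a prior. Finally, Theorem~\ref{thm.audit} uses both linear aggregation and knowledge of the network, and we do not know whether the latter can be dispensed with.

\bigskip
\begin{center}{\bf\Large Appendix: Proofs}\end{center}

By Assumption~\ref{ass}, each $u\in\mU$ and its marginal valuations are $C$-Lipschitz in $(y,x,z)$. The settlement factor $\min\{1,\bar\omega^s/\bar x^s\}$ is $K$-Lipschitz in $\bar x^s$. We use both facts without further comment.

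\medskip
\begin{proof}[Proof of Lemma~\ref{lem.demand}]
(i) Drop the index $i$. A bundle on \eqref{eq.budget} gives utility at least $v$ if and only if $c(x,z^f;v)+\pi\cdot(x-\omega)\le r$. The minimum of the left side over $x$ is $C$-Lipschitz in $(z^f,\pi)$ and increases in $v$ at a rate between $1/K$ and $K$. The maximal utility $v$ is the unique level at which this minimum equals $r$, so it is $C$-Lipschitz in $(z^f,\pi,r)$. The planned $x$ is the unique minimizer at that level. It satisfies
\begin{equation}\label{eq.coord}
(a^s-\pi^s)(x'^s-x^s)\le0\qquad\text{for all }s\text{ and }x'\in X .
\end{equation}
Adding these conditions for two parameter values and using (b) and (c) shows that $x$ is $C$-Lipschitz. Hence so are $y$, $a$ and $w$. The bound on $y$ follows from \eqref{eq.budget}.

If $\pi^s$ is truncated, then $|\pi^s|=2K>|a^s|$, so $a^s-\pi^s$ and $a^s-(p^s-\hat t^s)$ have the same sign. Thus \eqref{eq.coord} gives \eqref{eq.foc}. For another bundle $(y',x')$ on the line, strong convexity gives $c(x',z^f;v)-y'\ge|x'-x|^2/(2K)$. By (a), its utility is at most $v-|x'-x|^2/(2K^2)$. Also $|y'-y|\le C|x'-x|$.

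(ii) If $J$ is empty, take $p=\mathbf 0$ and $r=0$. Otherwise consider the following map on the compact convex set of tuples with $x_j\in X$ and $w_j\in[-K,K]^m$. It replaces $(x_j,w_j)$ by the values at $j$'s plan, $p$ by the projection of $p+\sum_j\xi_j(x_j-\omega_j)$ on $[0,2K^2]^m$, and $r$ by the $\xi$-weighted average of $\pi_j\cdot(x_j-\omega_j)$. The map is continuous by (i). By Brouwer's theorem it has a fixed point, which is a pilot equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.sample}]
We use the contraction inequality of \citet[Theorem 3]{Maurer}. Let $\psi_j$ be real functions and $\Phi_j$ be vector-valued functions on a countable set, with $\psi_j(\lambda)-\psi_j(\lambda')\le|\Phi_j(\lambda)-\Phi_j(\lambda')|$ for all $\lambda,\lambda'$. Then, for independent uniform signs $\epsilon_j$ and $\epsilon_{jk}$,
\begin{equation}\label{eq.maurer}
\E\sup_\lambda\sum_j\epsilon_j\psi_j(\lambda)\le\sqrt2\,\E\sup_\lambda\sum_{j,k}\epsilon_{jk}\Phi_{jk}(\lambda).
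\end{equation}
This extends to continuous functions on a compact set.

\textbf{A uniform bound.} Let $\lambda=(f,f',b,b',\alpha,p,r)$, where $f,f'\in[-K/\rho,K/\rho]^{nm}$, $b,b'\in[-1,1]^{nm}$, $\alpha\in[-1,1]^{m+2}$, and $p,r$ range as in Step 2. Let $(y_j,x_j,w_j)$ be the plan and valuation that $j$ would have if $\hat z=\bG f$ and $\hat t=\bG^\intercal f'$. Put
\[
\psi_j(\lambda)=(\bG^\intercal b)_j\cdot x_j+(\bG b')_j\cdot w_j+\alpha\cdot(x_j-\omega_j,\,y_j,\,1).
\]
These functions do not depend on the draw, and $|\psi_j|\le CA_j$. At a pilot equilibrium take $f_j=\xi_jx_j$ and $f'_j=\xi_jw_j$, and let $b,b',\alpha$ be the signs of the errors in $\Delta$. This shows that
\begin{equation}\label{eq.sup}
n\Delta\le\sup_\lambda\sum_j(\xi_j-1)\psi_j(\lambda).
\end{equation}
Prominent consumers contribute zero. Let $\Lambda=4/\rho$, and split the others according to whether $A_j>\Lambda$.

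\textbf{Large audiences.} The sum $\sum_s\sum_{i\in J_0}g^s_{ij}$ has mean $\rho(A_j-1)$ and variance at most $\rho m\sum_{s,i}(g^s_{ij})^2$. If $A_j>\Lambda$, its mean exceeds $1$ by at least $\rho A_j/2$. By Chebyshev's inequality, $j$ fails to be prominent with probability at most $4m\sum_{s,i}(g^s_{ij})^2/(\rho A_j^2)$. Since $\E[\,|\xi_j-1|\mid J_0]\le2$, these consumers contribute at most $CnH/\rho$ to the expectation of \eqref{eq.sup}.

\textbf{Small audiences.} Condition on $J_0$, and let $I$ be the set of non-prominent consumers with $A_j\le\Lambda$. The variables $\xi_j-1$, $j\in I$, are independent and centered. Let $\xi'$ be an independent copy of $\xi$ and put $\nu_j=|\xi_j-\xi'_j|$, so that $\E\nu_j^2\le2/\rho$. By symmetrization, the expected contribution of $I$ is at most $\E\sup_\lambda\sum_{j\in I}\epsilon_j\nu_j\psi_j(\lambda)$. By Lemma~\ref{lem.demand}, $\psi_j$ is a $C\Lambda$-Lipschitz function of
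\[
\Phi_j(\lambda)=\big((\bG f)_j,(\bG^\intercal f')_j,(\bG^\intercal b)_j,(\bG b')_j,\alpha,p,r\big).
\]
Applying \eqref{eq.maurer} conditionally on $\nu$ bounds the contribution by
\[
C\Lambda\,\E\sup_\lambda\sum_{j\in I}\sum_k\epsilon_{jk}\nu_j\Phi_{jk}(\lambda).
\]
The supremum splits over the blocks of $\lambda$ and over layers. Layer $s$ of the block $f$ gives
\[
\frac K\rho\sum_l\E\Big|\sum_{j\in I}g^s_{jl}\nu_j\epsilon_j\Big|
\le C\rho^{-3/2}\sum_l\Big(\sum_j(g^s_{jl})^2\Big)^{1/2}
\le C\rho^{-3/2}\Big(\sum_lA_l\Big)^{1/2}(nH)^{1/2},
\]
which is at most $C\rho^{-3/2}n\sqrt H$. Layer $s$ of the block $f'$ gives
\[
\frac K\rho\sum_i\E\Big|\sum_{j\in I}g^s_{ij}\nu_j\epsilon_j\Big|
\le C\rho^{-3/2}\sum_i\Big(\sum_{j\in I}(g^s_{ij})^2\Big)^{1/2}
\le C\rho^{-3/2}n\sqrt{\Lambda H}.
\]
The blocks $b'$ and $b$ obey the same two bounds, and $(\alpha,p,r)$ gives at most $C\sqrt{n/\rho}$. Multiplying by $C\Lambda/n$ and adding $CH/\rho$ proves the bound on $\E\Delta$.

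\textbf{Balance.} Let $Z^s=\frac1n\sum_j\xi_j(x_j^s-\omega_j^s)$, which is within $\Delta$ of $\bar x^s-\bar\omega^s$. If $p^s>0$ then $Z^s\ge0$, which gives the second inequality in \eqref{eq.balance}. If $p^s<2K^2$ then $Z^s\le0$, which gives the first. Suppose instead that $p^s=2K^2$. By \eqref{eq.coord}, $x_j^s>0$ requires $\pi_j^s\le K$, and hence $\hat t_j^s\ge K^2$. But $\sum_j|\hat t_j^s|\le K\sum_i\xi_i\le Kn(1+\Delta)$. So $\bar x^s\le(1+\Delta)/K\le\bar\omega^s+\Delta$. The last inequality follows from $\sum_j\xi_jy_j=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.loss}]
Denote the settled allocation, and the true valuations there, by tildes. By \eqref{eq.balance}, $(\tilde y_i,\tilde x_i,\tilde z_i)$ is within $C\Delta$ of $(y_i,x_i,(\bG x)_i)$. It is therefore within $C(\Delta+|\hat z_i-(\bG x)_i|_1)$ of $(y_i,x_i,z_i^f)$, and these distances average to $O(\Delta)$. Let $x'$ attain the maximum defining $L$, and let $z'=\bG x'$. Convexity of $c_i$ and $\sum_i\tilde y_i=0$ give
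\[
nL\le\sum_i\big[\tilde a_i\cdot(x_i'-\tilde x_i)+\tilde w_i\cdot(z_i'-\tilde z_i)\big].
\]
Since $|z_i'^s-\tilde z_i^s|\le d_i^s$, replacing $(\tilde a,\tilde w,\tilde x,\tilde z)$ by $(a,w,x,\bG x)$ changes the right side by at most $C(n\Delta+\sum_ie_i)$. The resulting expression is
\[
\sum_i\big(a_i+(\bG^\intercal w)_i\big)\cdot(x_i'-x_i)\le n\Delta+\sum_i(a_i+\hat t_i)\cdot(x_i'-x_i)\le n\Delta+np\cdot(\bar\omega-\bar x),
\]
where the last step uses \eqref{eq.foc} and $\bar x'\le\bar\omega$. Now apply \eqref{eq.balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(i)]
Under truthful reporting every $e_i$ is zero. Lemma~\ref{lem.loss} and Proposition~\ref{prop.sample} give $\E L\le C\rho^{-3}\sqrt\delta$.

Fix the coins and an outsider $i$. Let
\[
\Delta_i:=\Delta+|\hat z_i-(\bG x)_i|_1+1/n,
\]
computed at the original reports. A change in her report does not change the insiders, the pilot equilibrium, her budget line or anyone else's plan. It changes $\bar x$ and $\bar y$ by $O(1/n)$. It does not change $(\bG x)_i$, since $g_{ii}^s=0$. Hence, if the new report gives her the plan $\beta$, her utility after settlement is
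\begin{equation}\label{eq.outsider}
u_i(\beta,z_i^f)+O(\Delta_i),
\end{equation}
where $z_i^f$ is the forecast based on her true links. The truthful plan maximizes the first term on her budget line, so she gains at most $C\Delta_i$. An insider gains at most $C$, because all bundles are bounded. The $\Delta_i$ average to at most $2\Delta+1/n$. The expected average gain is therefore at most $C(\rho+\rho^{-3}\sqrt\delta)\le C\delta^{1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(ii)]
Assume $H>0$. Let $h=h_0H/m\le h_0$, where $h_0\le1/2$ is a sufficiently small constant depending only on $K,m,B$. No constant $C$ below depends on $h_0$. We suppose that $\varepsilon\le h^{45}$ and $1/n\le h^{45}$, and derive a contradiction. Put $\gamma=h^{14}$.

\textbf{Step 1: nearly isolated pairs.} Some layer has $\frac1n\sum_{i,j}g_{ij}^2/A_j\ge H/m\ge2h$. We work in this layer and drop its superscript. Since $\sum_jg_{ij}^2/A_j\le\max_jg_{ij}/A_j\le1$, at least $hn$ consumers $i$ can choose a $j$ with $g_{ij}\ge hA_j$. Each $j$ is chosen at most $1/h$ times, so each consumer lies in at most $2/h$ of these pairs. Greedy selection gives $N_1=\lceil h^2n/4\rceil$ disjoint pairs $(i,j)$ with $g_{ij}\ge h$. We call $i$ the receiver and $j$ the emitter.

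Choose $N_2=\lceil\gamma N_1\rceil$ of these pairs at random. The \emph{leakage} of a chosen pair is the total weight that its receiver puts on members of the other chosen pairs. Its expectation is at most $2\gamma$. Fix a choice with average leakage at most $2\gamma$. Call \emph{active} the $Q=\lceil\gamma N_2\rceil$ chosen pairs with the least leakage. Each has leakage at most $4\gamma$. Moreover $Q\ge h^{30}n/4$ and $Q\le2\gamma N_2$. The members of the remaining chosen pairs are \emph{buffers}. Their number lies between $N_2$ and $2N_2$.

Label every other consumer \emph{high} or \emph{low}. Those on whom the active receivers put total weight above $1$ are labeled high, and there are at most $Q$ of them. Label the rest so that the number of high consumers plus half the number of buffers is within $1$ of $\sum_l\omega_l$. This is possible because $1/K\le\bar\omega\le1-1/K$ and $Q+2N_2\le n/K$.

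\textbf{Step 2: preferences.} Each other network good $t$ has no spillover and adds $2x^t-(x^t)^2/2$ to everyone's private consumption. We absorb these terms into $y$, so that $|y|\le B+2m$. Low consumers, high consumers and buffers have the respective utilities
\[
y+2x-x^2/2,\qquad y+12x-x^2/2,\qquad y+8x-(x-1/2)^2 .
\]

Fix a small absolute constant $d_0>0$ and smooth functions $D_0,D_1$ on $\R$ as follows. The function $D_0$ equals $0$ on $(-\infty,0.4]$ and $2d_0$ on $[0.6,\infty)$, and $|D_0|,|D_0'|,|D_0''|\le1/4$. The function $D_1$ has compact support. Its slope is $1$ within distance $0.02$ of $0.2$ and $0.7$, and $-1$ within distance $0.02$ of $0.3$ and $0.8$. Put $D=D_0+h^3D_1$, so that $|D|,|D'|,|D''|\le1/2$.

For an active pair $(i,j)$, let $g=g_{ij}$ and $z^0=\sum_{l\text{ high}}g_{il}$. The receiver has a type $k\in\{0,1\}$ and utility $y+V_k(x+z)$, where
\[
V_k(q)=\tfrac72q-\tfrac12q^2+kh^2D\big((q-z^0)/g\big).
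\]
On $[0,2]$ we have $1\le V_k'\le4$ and $-3/2\le V_k''\le-1/2$, because $g\ge h$.

The emitter has a type $(\theta,\sigma)$ with $\sigma\in\{0,h^2\}$. The parameter $\theta$ lies in a grid on $[0.1,0.9]$ that has mesh at most $h^3$, has $O(h^{-3})$ points, and contains $0.2,0.3,0.7,0.8$. Her compensation function is
\[
c(x;v)=v+W(x)+(x-\theta-\sigma[v])^2,\qquad W(x):=V_0(z^0+gx)-8x .
\]
Here $[v]$ is $v$ truncated to $[-B',B']$, with $B'=B+2m+20$. For small $h$ we have $-11\le c_x<0$ and $1\le c_{xx}\le2$, and $c$ increases in $v$ at a rate between $1/2$ and $3/2$. Her utility at any outcome of the mechanism lies in $[-B',B']$, so the truncation never binds. All of these utilities belong to $\mUl$.

\textbf{Step 3: efficiency within pairs.} Fix a type profile and an outcome. For an active pair whose emitter has realized utility $v$, define
\begin{gather*}
\Psi(x)=(x-\theta-\sigma v)^2-kh^2D(x),\qquad \ell=\Psi(x_j)-\min_{[0,1]}\Psi,\\
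\zeta=x_i+\sum_{l\text{ low}}g_{il}x_l+\sum_{l\text{ high}}g_{il}(1-x_l).
\end{gather*}
We claim that
\begin{equation}\label{eq.local}
\sum_{\text{active pairs}}(\ell+\zeta)\le nL+48\gamma Q .
\end{equation}

Hold utilities at their realized levels and let $F(x)=\sum_l[c_l(x_l,(\bG x)_l)+8x_l]$. Define $x'$ by giving $0$ to low consumers and active receivers, $1$ to high consumers, and the minimizer of $\Psi$ to each active emitter. Buffers share the remaining supply equally, which puts each within $(Q+1)/N_2\le4\gamma$ of $1/2$. The other goods are left unchanged. Since $x'$ exhausts the supply and the outcome is attainable, $nL\ge F(x)-F(x')$.

Up to constants, the terms of $F$ are $6x_l+x_l^2/2$ for a low consumer, $-4x_l+x_l^2/2$ for a high consumer, and $(x_l-1/2)^2$ for a buffer. For an active receiver, $1\le V_k'\le4$ gives
\[
-V_k(x_i+z_i)+8x_i\ge-V_k(z^0+gx_j)+4x_i+\sum_{l\text{ high}}g_{il}(1-x_l)-4\sum_{l\text{ low}}g_{il}x_l-16\gamma .
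\]
The emitter's term plus $-V_k(z^0+gx_j)$ equals $v+\Psi(x_j)$. Active receivers put total weight at most $1$ on each low consumer, so the terms $6x_l$ add up to at least $6\sum_i\sum_{l\text{ low}}g_{il}x_l$. Hence there is a constant $F_0$ such that
\[
F(x)\ge F_0+\sum(\Psi(x_j)+\zeta)-16\gamma Q,\qquad F(x')\le F_0+\sum\min\Psi+2N_2(4\gamma)^2 .
\]
As $\gamma N_2\le Q$, this proves \eqref{eq.local}.

\textbf{Step 4: reduction to one pair.} Draw the types of all active consumers independently and uniformly. We have $n\varepsilon\le4\gamma Q$. By \eqref{eq.local}, some active pair therefore has $\E[\ell+\zeta+\Gamma_i+\Gamma_j]\le C\gamma$. This pair has $O(h^{-3})$ type profiles. Conditional on each of them, the expectation is at most $Ch^{11}\le h^{10}$.

From now on we consider this pair only. Expectations are over the lottery and the types of the other pairs. At each of its profiles, $\E\ell\le h^{10}$ and $\E\zeta\le h^{10}$, and neither member gains more than $h^{10}$ by lying. Write $x$ for the emitter's consumption, and $\E_k$ for expectations when the receiver reports $k$. The receiver's utility is
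\[
y_i+V_0(z^0+gx)+kh^2D(x)+O(\zeta+\gamma).
\]
Adding her two incentive constraints gives, for every type of the emitter,
\begin{equation}\label{eq.mono}
\E_1D(x)-\E_0D(x)\ge-Ch^8 .
\end{equation}
Since $1\le\Psi''\le3$, the minimizer $x^*$ of $\Psi$ is unique. It is interior, and
\begin{equation}\label{eq.xstar}
x^*=\theta+\sigma v+\tfrac12kh^2D'(x^*)=\theta+O(h^2),\qquad\E_k(x-x^*)^2\le2h^{10}.
\end{equation}
In particular $\E_k(x-\theta)^2\le Ch^4$.

\textbf{Step 5: the emitter's utility.} Fix $k$ and put $\tilde y=y_j-W(x)$. Type $(\theta,0)$ has utility $\tilde y-kh^2D(x)-\Psi(x)$. Let $b_k(\theta)=\E_k[\tilde y-kh^2D(x)]$ at her own outcome. For adjacent grid points $\theta,\theta'$, the minimizers $x^*$ differ by $O(h^3)$. By \eqref{eq.xstar}, type $(\theta,0)$ obtains at least $b_k(\theta')-\min\Psi-Ch^6$ by imitating $(\theta',0)$. She obtains at most $b_k(\theta)-\min\Psi$ by reporting truthfully. The same holds with the roles reversed, so $|b_k(\theta)-b_k(\theta')|\le Ch^6$. Summing along the grid, there is a number $\bar b_k$ with $b_k(\theta)=\bar b_k+O(h^3)$ for all $\theta$. Thus, at the outcome of type $(\theta,0)$,
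\[
\E_k\tilde y=\bar b_k+kh^2D(\theta)+O(h^3).
\]

Both $(\theta,0)$ and $(\theta,h^2)$ value any outcome at $\tilde y+O((x-\theta)^2+h^4)$, and each can imitate the other. Their values of $\E_k\tilde y$ therefore differ by $O(h^4)$. It follows that the utility $v$ of type $(\theta,h^2)$ satisfies
\begin{equation}\label{eq.shift}
\E_1v-\E_0v=\bar b_1-\bar b_0+h^2D_0(\theta)+O(h^3).
\end{equation}

\textbf{Step 6: contradiction.} For one of the two levels $D_0\in\{0,2d_0\}$, the number $\bar b_1-\bar b_0+h^2D_0$ has absolute value at least $d_0h^2$. Two of the points $0.2,0.3,0.7,0.8$ lie at this level. Let $\theta$ be the one at which $\iota:=D_1'(\theta)\in\{-1,1\}$ has the sign opposite to this number. Consider the type $(\theta,h^2)$. Near $\theta$, $D$ is affine with slope $\iota h^3$. By \eqref{eq.xstar}, $\E_kx=\theta+h^2\E_kv+O(h^5)$, so \eqref{eq.shift} gives
\[
\iota\,(\E_1x-\E_0x)\le-d_0h^4+Ch^5 .
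\]
Again by \eqref{eq.xstar}, $x$ leaves the interval on which $D$ is affine with probability $O(h^{10})$. Hence
\[
\E_1D(x)-\E_0D(x)\le-d_0h^7+Ch^8 ,
\]
which contradicts \eqref{eq.mono} when $h_0$ is small. Therefore $\varepsilon+1/n>h^{45}=(h_0/m)^{45}H^{45}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.ident}]
Normalize $u(0,\mathbf 0,\mathbf 0)=0$. By the Arzel\`a--Ascoli theorem, $\mUl$ is then compact under locally uniform convergence of utilities and marginal valuations. The function $R$ is continuous in $(u,\hat u,z)$, because ties have probability zero. It therefore suffices to show that if the three values of $R$ are zero, then $a=\hat a$ and $d^sw^s=d^s\hat w^s$ at $(y,x,z)$.

Suppose that $R(u,\hat u;z')=0$ for some $z'$. By continuity, no two bundles in $Y\times X$ are ranked in strictly opposite ways by $u$ and $\hat u$ at $z'$. Both utilities strictly increase in $y$. So two bundles with private components in the interior of $Y$ that are indifferent under $u$ are also indifferent under $\hat u$. The indifference surfaces thus coincide locally, and $a=\hat a$ at every $(y,x,z')$ with $y$ interior to $Y$. This applies to all three exposures.

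Since $w^s=\phi^sa^s$, it remains to show that $d^s\phi^s=d^s\hat\phi^s$. Let $x^0=\mathbf 1/2$, and define interior points $x^1,x^2$ of $X$ by
\[
x^{1s}=\frac12+\frac{\phi^sd^s}{4K},\qquad x^{2s}=\frac12+\frac{\hat\phi^sd^s}{4K}.
\]
Linear aggregation gives, for $y$ interior to $Y$,
\[
a(y,x^1,\mathbf 0)=a\big(y,x^0,\tfrac d{4K}\big)=\hat a\big(y,x^0,\tfrac d{4K}\big)=\hat a(y,x^2,\mathbf 0)=a(y,x^2,\mathbf 0).
\]

Suppose that $\kappa:=x^2-x^1\ne0$, and let $P(y)=\kappa\cdot a(y,x^1,\mathbf 0)$. Then $|P|\le K\sqrt m\,|\kappa|$. Given $y$, let $y'$ make $(y',x^2)$ indifferent to $(y,x^1)$ under $u$ at zero exposure, so that $|y'-y|\le K\sqrt m\,|\kappa|$. If $y'$ is interior to $Y$, the last display and Assumption~\ref{ass}(b) give
\[
P(y')=\kappa\cdot a(y',x^2,\mathbf 0)\le P(y)-|\kappa|^2/K .
\]
Iterate $\lfloor2K^2\sqrt m/|\kappa|\rfloor+1$ times, starting from $y=0$. Since $|\kappa|\le\sqrt m$, the iterates stay in $[-3K^3m,3K^3m]$. But $P$ falls by more than $2K\sqrt m\,|\kappa|$, which contradicts the bound on $|P|$. Hence $\kappa=0$.
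\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.audit}]
Put $\rho=\tau^4$ and $\delta=\tau^{32}$. By Proposition~\ref{prop.sample}, $\E\Delta\le C\tau^4$ at every profile of reports. Fix true utilities, reports, the coins of the pilot, and an outsider $i$. Let $\Delta_i$ be as in \eqref{eq.outsider}. Her budget line, her forecast and the bundles assigned to others before settlement do not depend on her report.

Let $\beta^*$ be her truly optimal bundle on her budget line at the forecast $z_i^f$. For any report $u'\in\mathcal M$ with plan $\beta$, let $\mu=u_i(\beta^*,z_i^f)-u_i(\beta,z_i^f)\ge0$. By Lemma~\ref{lem.demand}, $|\beta-\beta^*|\le C\sqrt\mu$. Let $R_i(u')$ be the average of $R(u_i,u';\cdot)$ over her three reference exposures. There are three cases.

With probability $1-\tau^2$ there is no audit. By \eqref{eq.outsider}, her utility is $u_i(\beta^*,z_i^f)-\mu+O(\Delta_i)$.

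With probability $\tau^2(1-\tau)$ there is an audit and she is not tested. Her utility is then within $C\sqrt\mu$ of what it would be if her plan were $\beta^*$.

With probability $\tau^3$ she is tested. Each other consumer is tested with probability $\tau$, and her row sums are at most one. In each background, settlement therefore moves her bundle by $O(\tau+\Delta_i)$ in expectation, and her final exposure differs from the reference exposure by $O(\tau+\Delta_i)$ in expectation. Her expected utility is a constant minus $R_i(u')$, up to $O(\tau+\Delta_i)$.

Altogether, for some $U_0$ that does not depend on $u'$, her expected utility is
\[
U_0-(1-\tau^2)\mu-\tau^3R_i(u')+O\big(\Delta_i+\tau^2\sqrt\mu+\tau^4\big).
\]
Since $C\tau^2\sqrt\mu-(1-\tau^2)\mu=O(\tau^4)$ from above, her actual report $\hat u_i$ yields at most
\[
U_0-\tau^3R_i(\hat u_i)+C(\Delta_i+\tau^4).
\]
A message within $\tau^4$ of her true utility has $\mu\le2\tau^4$ and $R_i\le2\tau^4$. It yields at least $U_0-C(\Delta_i+\tau^4)$. If she is an insider, switching to that message costs her at most $C$.

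In equilibrium no consumer gains in expectation from always sending such a message. Averaging over consumers and over the equilibrium distribution of utilities and reports gives
\[
\tau^3\,\E\,\frac1n\sum_{i\text{ outsider}}R_i(\hat u_i)\le C\big(\E\Delta+1/n+\tau^4+\rho\big)\le C\tau^4 .
\]
Given $\varepsilon'>0$, take the corresponding $\eta$ from Lemma~\ref{lem.ident}. By Markov's inequality, the expected fraction of consumers who are insiders or have $3R_i(\hat u_i)>\eta$ is at most $C(\rho+\tau/\eta)$. All others have $e_i\le\varepsilon'$ in Lemma~\ref{lem.loss}, and $e_i\le C$ always. An audit has probability $\tau^2$, and $L\le C$ after any settlement. Therefore
\[
\E L\le C\big(\varepsilon'+\tau/\eta+\tau^2\big).
\]
Choosing first $\varepsilon'$ and then $\tau$ small completes the proof.
\end{proof}

\end{document}
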